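\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qedd}{\hfill$\Box$\bigskip}

\begin{document}

\title{Poisson Embeddings of\\Singular Reduced Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a singular reduced space embeds locally in a Poisson manifold
obtained by regular reduction, or in the dual of a Lie algebra or a Lie
algebroid, of arbitrary dimension. We show that its complexified formal germ
is then, up to symplectic factors, a branch of the closure of a nilpotent
orbit in a semisimple Lie algebra.

It follows that the reduced spaces of the $1:1:k$ resonance admit no such
embedding for large $k$. For isolated orbifold singularities we also give a
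necessary condition that applies to every ambient Poisson manifold.
\end{abstract}

\noindent\textbf{Contents}

\medskip

1. Introduction

2. Formal germs of reduced spaces

3. Abelian ideals

4. Poisson manifolds of Lie type

5. Embedded reduced spaces

6. Isolated singularities

7. Arbitrary Poisson manifolds

\section{Introduction}

Reduction of a symplectic manifold by a free and proper group action leads to
a Poisson manifold. If the action is proper but not free, it leads to a
subcartesian Poisson space, whose strata and symplectic leaves are orbits of
families of vector fields, \cite{SL}, \cite{sniatycki}. We would like to know
whether the second situation can be placed inside the first. In other words,
is a singular reduced space locally a Poisson subspace of a Poisson manifold,
and if so, of which one?

A Hilbert basis of invariants embeds a reduced space locally in a Cartesian
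space. A conjecture attributed to Cushman and Weinstein asserted that the
reduced bracket extends to this Cartesian space. It was disproved by Egilsson,
\cite{egilsson}, and further obstructions were found by Davis, \cite{davis}.
McMillan, \cite{mcmillan}, showed that, for odd $k\geq3$, the quotient
$\C^2/\mathbb{Z}_k$ is not a Poisson subspace of $\R^{2k+6}$. He also showed
that $\C^2/\mathbb{Z}_3$ is a Poisson subspace of $\R^{78}$. Thus,
obstructions may disappear when variables are added, and the real difficulty
is to allow the dimension of the ambient manifold to be arbitrary.

In this paper we allow arbitrary dimension, and treat the ambient manifolds
that are supplied by reduction and by Lie theory. We call a Poisson structure
\emph{fibrewise affine} in coordinates $b_1,\dots,b_m,e_1,\dots,e_r$ if
\begin{equation}\label{affine}
\{b_i,b_j\}=0,\qquad \{e_i,b_j\}=\rho_{ij}(b),\qquad
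\{e_i,e_j\}=\sigma_{ij}(b)+\sum_l\gamma_{ij}^l(b)e_l .
\end{equation}
A Poisson manifold $M$ is of \emph{Lie type} if, near each point, its product
with some symplectic vector space has such coordinates. Duals of Lie algebras
and of Lie algebroids are of Lie type. So is every quotient of a symplectic
manifold by a free and proper symplectic action of a Lie group (see Section
4). By a \emph{Poisson embedding} we mean a diffeomorphism onto a differential
subspace such that the pull-back of functions preserves brackets.

\begin{description}
\item[Main Theorem] Let $y$ be a point of a reduced space $Y$. Suppose that a
neighbourhood of $y$ has a Poisson embedding in a Poisson manifold of Lie
type. Then there are a complex semisimple Lie algebra $\g$, a nilpotent orbit
$O\subseteq\g^*$ and a point $e\in\bar O$ with the following property. Up to
symplectic factors, the complexified formal germ of $Y$ at $y$ is Poisson
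isomorphic to a branch of $\bar O$ at $e$.
\end{description}

Conversely, every such branch is a formal Poisson subspace of $\g^*$. Hence,
the theorem characterizes the complex formal germs of reduced spaces that can
be embedded. It shows that the realizations of reduced spaces as closures of
nilpotent orbits, found by Lerman, Montgomery and Sjamaar, \cite{LMS}, are
typical of all possible ones. Nothing is gained by using non-semisimple Lie
algebras, Lie algebroids or auxiliary canonical variables.

Since singularities of nilpotent orbit closures are very special, we obtain
explicit reduced spaces with no embedding of this kind in any dimension. Among
them are $\C^2/\mathbb{Z}_k$ and the reduced spaces of the $1:1:k$ resonance,
for all $k\geq124$. In particular, smooth functions on these spaces are not
generated, even locally, by any finite dimensional Lie algebra of functions.

We do not settle the embedding problem for ambient manifolds that are not of
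Lie type. Two of our results hold without that assumption. Theorem 1 implies
that an embedded reduced space lies in the zero set of every Poisson ideal $I$
which vanishes at one of its points and satisfies $\{I,I\}\subseteq I^2$, at
least to infinite order at that point. Theorem 4 states that, along the
regular part of an isolated orbifold singularity of dimension at least 4, the
isotropy algebra of the ambient manifold cannot be solvable.

The closest earlier result is due to Namikawa, \cite{namikawa}. He proved that
a singular conical symplectic variety whose coordinate ring is generated in
weight one is a nilpotent orbit closure in a semisimple Lie algebra. The idea
that regularity of the symplectic form on a resolution excludes a nilradical
is his. We need no grading of the embedding, and the point considered need not
be a zero of the ambient Poisson structure. The condition
$\{I,I\}\subseteq I^2$ comes from Polishchuk's study of Poisson blow-ups,
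\cite{polishchuk}. The induction in Section 5 is a Poisson version of the
reduction by abelian ideals used in Mackey theory, \cite{dixmier}.

\section{Formal germs of reduced spaces}

By a formal Poisson algebra we mean a complete Noetherian local $\C$-algebra
$S$, with residue field $\C$, endowed with a Poisson bracket. All derivations
of $S$ are continuous, and all ideals are closed. Minimal primes over a Poisson
ideal are Poisson, (\cite{dixmier}, sec. 3.3). We write
\[
S_k=S[[p_1,q_1,\dots,p_k,q_k]],
\]
where the $p_i,q_i$ are canonical variables commuting with $S$. Algebras $S$
and $S'$ are isomorphic \emph{up to symplectic factors} if $S_k\cong S'_l$ for
some $k$ and $l$. A \emph{branch} of a Poisson variety at a point is the
quotient of its completed local ring by a minimal prime.

\begin{description}
\item[Lemma 1.] Every Poisson ideal $I$ of $S_k$ is generated by $I\cap S$.
\end{description}

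\pf The ideal $I$ is stable under partial derivatives in the variables
$x=(p,q)$. For $f\in I$, the constant term of $f$ equals
$\sum_\alpha(-x)^\alpha\partial^\alpha f/\alpha!$, and so it belongs to $I$.
Applying this to the derivatives of $f$, we see that all coefficients of $f$
are in $I\cap S$. \qedd

\begin{description}
\item[Lemma 2.] If $S$ is a domain and $f_1,\dots,f_N\in S$, then the matrix
$(\{f_i,f_j\})$ has rank at most $\dim S$ over the field of fractions of $S$.
\end{description}

\pf Let $d=\dim S$. The ring $S$ is finite over a subring
$\C[[t_1,\dots,t_d]]$. A derivation annihilating $t_1,\dots,t_d$ vanishes on
this subring, and hence on $S$. Therefore, any $d+1$ of the derivations
$\{f_i,\cdot\}$ are linearly dependent over $S$. \qedd

Let a compact Lie group $K$ act unitarily on a vector space $V$ with
symplectic form $\omega$. Let $Z\subseteq V$ be the zero set of the quadratic
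momentum map. Smooth functions on $Z/K$ are restrictions to $Z$ of invariant
smooth functions on $V$, and they form a Poisson algebra. By a \emph{reduced
space} we mean a Poisson space $Y$ in which every point $y$ has a
neighbourhood isomorphic to a neighbourhood of the vertex in some $Z/K$. The
reduced phase space at zero momentum of any proper Hamiltonian action has this
property, \cite{SL}, \cite{BL}. Our conventions are
$\omega(X_f,\cdot)=df$ and $X_f\cdot g=\{f,g\}$.

We use the following facts from \cite{SL}. The points of principal orbit type
form a dense open real analytic submanifold $Z^\circ$ of $Z$, which is
connected if $K$ is connected. The quotient $Z^\circ/K$ is a symplectic
manifold, and its form pulls back to the restriction of $\omega$. By Schwarz's
theorem, \cite{schwarz}, differentials of invariant polynomials span its
cotangent spaces.

Let $B$ be the ring of complex valued polynomial functions on $Z$, and let
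$A=B^K$. Since $Z$ depends only on the identity component of $K$, it has a
dense connected analytic submanifold. Hence, $B$ is a domain. The ring
$A=\bigoplus A_d$ is a graded Poisson domain. Its completion
$\hat A=\prod A_d$ is a domain of the same dimension. We call $\hat A$ the
\emph{complexified formal germ} of $Y$ at $y$. Note that $\hat A_k$ is the
germ obtained by adding to $V$ a trivial representation.

\begin{description}
\item[Lemma 3.] Let $L$ be a field containing $B$, and let
$z\in V\otimes_\R L$ be the point whose coordinates are the coordinate
functions of $V$, considered as elements of $B$. Let
$T\subseteq V\otimes_\R L$ be the common kernel of the differentials at $z$ of
polynomials vanishing on $Z$.

(a) For every invariant polynomial $f$, we have $X_f(z)\in T$.

(b) If $\zeta\in T$ is annihilated by the differentials of all invariant
polynomials, then $\omega(\zeta,T)=0$.

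(c) The matrix of brackets of generators of $A$ has rank $\dim A$.
\end{description}

\pf The set $Z^\circ$ is Zariski dense in $\mathrm{Spec}\,B$, and its real
dimension is $\dim B$. At a point of $Z^\circ$ where $\mathrm{Spec}\,B$ is
smooth, the Zariski tangent space is the complexified tangent space of
$Z^\circ$. At such a point $X_f$ is tangent to $Z^\circ$. A tangent vector
annihilated by all invariants is tangent to the orbit, and so it lies in the
kernel of the restriction of $\omega$. Moreover, the matrix of brackets and
the matrix of differentials of the generators on $Z^\circ$ both have rank
$\dim Z^\circ/K$. These conditions are constructible. Hence, they hold at the
generic point of $\mathrm{Spec}\,B$, where the rank of the differentials is
$\dim A$. \qedd

\begin{description}
\item[Lemma 4.] Every non-zero Poisson prime $\mathfrak p$ of $\hat A$
contains a non-zero element of $A$.
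\end{description}

\pf Otherwise $A$ embeds in $\hat A/\mathfrak p$. Lemma 3(c) and Lemma 2 then
give $\dim A\leq\dim\hat A/\mathfrak p<\dim\hat A=\dim A$. \qedd

\begin{description}
\item[Lemma 5.] A Poisson embedding of a neighbourhood of $y$ in a Poisson
manifold $M$ induces a surjective Poisson homomorphism
$\hat\OO_M\rightarrow\hat A$. Here $\hat\OO_M$ is the algebra of complex
formal power series on $M$ at the image of $y$.
\end{description}

\pf The set $Z$ is a cone. If a smooth function vanishes on $Z$ near $0$, then
so does each homogeneous term of its Taylor series. Hence, Taylor expansion
defines a Poisson homomorphism from germs of smooth functions on $Y$ at $y$ to
$\hat A$. We compose it with restriction from $M$. A flat germ on $M$ lies in
every power of the maximal ideal, so it is mapped to $0$. By Borel's theorem,
the composition descends to a homomorphism defined on $\hat\OO_M$. Generators
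of $A$ are locally restrictions of smooth functions on $M$, which implies
surjectivity. \qedd

\section{Abelian ideals}

We say that an ideal $I$ of a formal Poisson algebra $S$ is \emph{abelian} if
\[
I\neq S,\qquad \{S,I\}\subseteq I,\qquad \{I,I\}\subseteq I^2 .
\]
By Leibniz' rule, it suffices to check the last two conditions on generators
of $I$. Images of abelian ideals under surjective Poisson homomorphisms are
abelian, and an abelian ideal of $S$ generates an abelian ideal of $S_k$.

In this section we show that the germ of a reduced space has no non-zero
abelian ideals. The underlying principle is that the reduced symplectic form
has no poles on a resolution of singularities, compare \cite{beauville},
\cite{HSS}. We give a direct argument, which needs no assumption on $V$ or
$K$.

\begin{description}
\item[Proposition 1.] Let $v$ be a discrete valuation of the field of
fractions $F$ of $A$, trivial on $\C$ and non-negative on $A$. If
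\begin{equation}\label{val}
v(\{f,g\})\geq v(f)+v(g)\quad\text{for all }f,g\in F,
\end{equation}
then $v(f)=0$ for every non-zero $f\in A$.
\end{description}

\pf Suppose that $f\in A$ is non-zero and $v(f)>0$. Let $R$ be the valuation
ring of $v$, and $t$ a generator of its maximal ideal. By (\ref{val}), the
derivation $\eta=f^{-1}\{f,\cdot\}$ preserves both $R$ and $tR$.

First, we lift $v$ to $B$. Consider the subring $R[B]$ of the field of
fractions of $B$. It is a Noetherian domain, and averaging over $K$ is an
$R$-linear retraction of $R[B]$ onto $R$. Hence, $t$ is not invertible in
$R[B]$. A minimal prime over $t$ has height one. By the Krull--Akizuki
theorem, there is a discrete valuation ring $R'$ which contains $B$ and
dominates $R$.

The completion of $R$ is $\kappa_0[[t]]$, for a field $\kappa_0\supseteq\C$.
In characteristic zero, $\kappa_0$ is contained in a coefficient field of the
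completion of $R'$. Let $\kappa$ be the algebraic closure of that field. After
a change of the parameter, we obtain inclusions
\[
B\subseteq\kappa[[s]],\qquad \kappa_0[[t]]\subseteq\kappa[[s]],\qquad t=s^m,
\]
which agree on $A$.

Next, we lift $\eta$. It extends by continuity to $\kappa_0[[t]]$. Its
restriction to $\kappa_0$ extends to a derivation
$\delta:\kappa\rightarrow\kappa[[s]]$, because the characteristic is zero. The
formula
\[
\tilde\eta\Big(\sum_j a_js^j\Big)=\sum_j\delta(a_j)s^j
+\frac{\eta(t)}{mt}\sum_j ja_js^j
\]
defines a derivation of $\kappa[[s]]$ extending $\eta$. Let
$\theta=s\,d/ds$.

We apply Lemma 3 with $L=\kappa((s))$. The coordinates of $z$ are in
$\kappa[[s]]$. Let $\zeta=\tilde\eta(z)$ and $\zeta'=\theta(z)$. By the chain
rule, both vectors are in $T$. The coordinates of $\zeta$ are in
$\kappa[[s]]$, and those of $\zeta'$ are in $s\kappa[[s]]$. Hence,
\begin{equation}\label{small}
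\omega(\zeta,\zeta')\in s\kappa[[s]].
\end{equation}
Represent $f$ by an invariant polynomial. For every invariant polynomial $g$,
we have $dg(\zeta)=\eta(g)=f^{-1}dg(X_f)$. By Lemma 3(a), Lemma 3(b) applies
to $\zeta-f^{-1}X_f$. Therefore,
\[
\omega(\zeta,\zeta')=f^{-1}\omega(X_f,\zeta')=f^{-1}df(\zeta')
=f^{-1}\theta(f).
\]
The constant term of $f^{-1}\theta(f)$ is the order of $f$ in $s$, which is
positive. This contradicts (\ref{small}). \qedd

\begin{description}
\item[Theorem 1.] For every $k\geq0$, the only abelian ideal of $\hat A_k$ is
zero. Consequently, a surjective Poisson homomorphism $S\rightarrow\hat A_k$
annihilates every abelian ideal of $S$.
\end{description}

\pf By enlarging $V$, we may assume that $k=0$. Suppose that $I\neq0$ is
abelian. Choose a valuation ring of the field of fractions of $\hat A$ which
dominates $\hat A$, and an element $h\in I$ of least value. Then $h$ is not
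invertible in the ring $D=\hat A[I/h]$. For $a\in\hat A$ and $g,g'\in I$,
\begin{align*}
\{a,g/h\}&=h^{-1}\big(\{a,g\}-(g/h)\{a,h\}\big),\\
\{g/h,g'/h\}&=h^{-2}\big(\{g,g'\}-(g/h)\{h,g'\}-(g'/h)\{g,h\}\big),\\
h^{-1}\{h,g/h\}&=h^{-2}\{h,g\}.
\end{align*}
Since $I$ is abelian, these expressions belong to $D$, and so does
$h^{-1}\{h,a\}$. Thus, $D$ is a Poisson algebra, and $h^{-1}\{h,\cdot\}$ is a
derivation of $D$.

Derivations and Poisson brackets of an excellent Noetherian domain over a
field of characteristic zero extend to its normalization, \cite{kaledin}. The
ring $D$ is excellent, being finitely generated over a complete local ring.
Hence, $h$ generates a proper Poisson ideal in the normalization of $D$.
Localizing at a minimal prime over this ideal, we get a discrete valuation
ring $R$ such that $\{R,R\}\subseteq R$ and $\{R,t\}\subseteq tR$, where $t$
generates the maximal ideal. For units $u,u'$ of $R$ and integers $i,j$,
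\[
\frac{\{ut^i,u't^j\}}{ut^i\,u't^j}=\frac{\{u,u'\}}{uu'}
+i\,\frac{\{t,u'\}}{tu'}+j\,\frac{\{u,t\}}{ut}\in R .
\]
So the valuation $v$ of $R$ satisfies (\ref{val}). The elements of $\hat A$
with positive value form a Poisson prime containing $h$. By Lemma 4, $v$ is
positive on a non-zero element of $A$. This contradicts Proposition 1. \qedd

\section{Poisson manifolds of Lie type}

We begin with examples.

\bigskip

\noindent\textbf{Example 1.} The dual of a Lie algebroid satisfies
(\ref{affine}), with base coordinates $b$ and fibre coordinates $e$. The terms
$\sigma_{ij}$ allow for a twist by a 2-cocycle. Special cases are cotangent
bundles with magnetic terms, and duals of Lie algebras.

\bigskip

\noindent\textbf{Example 2.} Let a Lie group $G$ act freely, properly and
symplectically on a symplectic manifold $P$. Near each point, the action has a
momentum map. It is a Poisson submersion to $\g^*$, with the linear bracket
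modified by a constant cocycle, and it forms a dual pair with the orbit map.
Transverse Poisson structures at corresponding points of a dual pair are
anti-isomorphic, (\cite{weinstein}, sec. 8). By the splitting theorem, $P/G$
is of Lie type. The splitting theorem also shows that transverse Poisson
structures of manifolds of Lie type are of Lie type. These are in general
non-linear.

\bigskip

Let $\OO$ be a ring of formal power series with a Poisson bracket. Suppose
that $c_1,\dots,c_{2k}$ are in its maximal ideal, and that the matrix
$(\{c_\alpha,c_\beta\})$ has an inverse $(C^{\alpha\beta})$. Then
$N=\OO/(c_1,\dots,c_{2k})$ carries the Dirac bracket
\begin{equation}\label{dirac}
\{f,g\}_N=\{f,g\}-\sum_{\alpha,\beta}\{f,c_\alpha\}C^{\alpha\beta}
\{c_\beta,g\}.
\end{equation}
Weinstein's splitting theorem, \cite{weinstein}, in its formal version, gives
\begin{equation}\label{split}
\OO\cong N_k .
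\end{equation}
Indeed, the canonical variables in its proof can be chosen to generate the
ideal $(c_1,\dots,c_{2k})$. Their commutant is then mapped isomorphically onto
$N$, with the bracket (\ref{dirac}).

For a finite dimensional complex Lie algebra $\g$ and a scalar 2-cocycle
$\sigma$, we denote by $\OO(\g,\sigma)$ the completed symmetric algebra of
$\g$ with the bracket
\[
\{x,x'\}=[x,x']+\sigma(x,x'),\qquad x,x'\in\g .
\]
If $\sigma(x,x')=\xi([x,x'])$ for some $\xi\in\g^*$, this is the completed
local ring of $\g^*$ at $\xi$.

\begin{description}
\item[Lemma 6.] Suppose that $\g=\mathfrak h\oplus\mathfrak m$, where
$\mathfrak h$ is a subalgebra, $[\mathfrak h,\mathfrak m]\subseteq\mathfrak m$,
$\sigma(\mathfrak h,\mathfrak m)=0$, and $\sigma$ is non-degenerate on
$\mathfrak m$. Then $\OO(\g,\sigma)\cong\OO(\mathfrak h,\sigma)_k$, where
$2k=\dim\mathfrak m$.
\end{description}

\pf Take a basis of $\mathfrak m$ for the constraints $c_\alpha$. For
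$x\in\mathfrak h$, the bracket $\{x,c_\alpha\}$ lies in $\mathfrak m$, so it
vanishes in $N$. By (\ref{dirac}), $N=\OO(\mathfrak h,\sigma)$. \qedd

\begin{description}
\item[Proposition 2.] Let $\OO=\C[[b_1,\dots,b_m,e_1,\dots,e_r]]$ have a
bracket of the form (\ref{affine}). If $\hat A_l$ is a Poisson quotient of
$\OO_k$, then it is a Poisson quotient of $\OO(\g,\sigma)_{k'}$, for some $k'$
and some $(\g,\sigma)$ with $\dim\g\leq r$.
\end{description}

\pf Let $j$ be the rank of the matrix $\rho(0)$. After linear changes of the
two groups of variables, we can write $b=(q,w)$ and $e=(p,h)$, with $j$
variables in each of $q$ and $p$, so that
\[
\{p_i,q_{i'}\}(0)=\delta_{ii'},\qquad \{h,b\}(0)=0,\qquad \{e,w\}(0)=0 .
\]
We take $(p,q)$ as the constraints. Their matrix of brackets is invertible,
and its $qq$ block is zero. Hence, the $pp$ block of its inverse is zero. By
(\ref{split}), $\OO_k\cong N_{j+k}$, where $N=\C[[w,h]]$.

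Let $I$ be the ideal of $N$ generated by the variables $w$. The brackets
$\{e,w\}$ and $\{h,b\}$ are functions of $b$ vanishing at $0$. Since $q=0$ in
$N$, their images lie in $I$. Also, $\{w,q\}=0$ and $\{w,w'\}=0$. Equation
(\ref{dirac}) gives
\[
\{w,h\}_N\in I,\qquad \{w,w'\}_N\in I^2 .
\]
Thus, $I$ is abelian. By Theorem 1, $\hat A_l$ is a Poisson quotient of
$(N/I)_{j+k}$.

It remains to compute the bracket of $N/I=\C[[h]]$. Since the $pp$ block of
$(C^{\alpha\beta})$ vanishes, every term of the sum in (\ref{dirac}) for
$\{h,h'\}_N$ has a factor $\{h,q\}$ or $\{q,h'\}$. These factors lie in $I$.
Hence, the bracket on $N/I$ is obtained from (\ref{affine}) by setting $b=0$
and $p=0$. It is affine in $h$. By the Jacobi identity, it is the bracket of
some $\OO(\g,\sigma)$, with $\dim\g=r-j$. \qedd

\section{Embedded reduced spaces}

We can now prove the Main Theorem, in the following form.

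\begin{description}
\item[Theorem 2.] Suppose that a neighbourhood of $y$ in $Y$ has a Poisson
embedding in a manifold of Lie type. Then $\hat A_l\cong X_k$ for some $k$ and
$l$, where $X$ is a branch, at a point $e$, of the closure of a nilpotent
orbit $O$ in the dual of a complex semisimple Lie algebra.
\end{description}

\pf By Lemma 5, for some $l$, the algebra $S=\hat A_l$ is a Poisson quotient
of a power series ring with a bracket of the form (\ref{affine}). By
Proposition 2, it is a Poisson quotient of some $\OO(\g,\sigma)_k$. Among all
such presentations of $S$, we choose one for which $\dim\g$ is least.

We claim that $\g$ is semisimple or zero. Otherwise, $\g$ has a non-zero
abelian Lie ideal $\mathfrak a$. For $x\in\g$ and $a,a'\in\mathfrak a$, the
cocycle identity gives
\[
\sigma([x,a],a')+\sigma(a,[x,a'])=0 .
\]
Hence, the kernel $\mathfrak a_0$ of the restriction of $\sigma$ to
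$\mathfrak a$ is a Lie ideal of $\g$.

If $\mathfrak a_0\neq0$, we take a basis of $\mathfrak a_0$ for the variables
$b$, and a basis of a complement for the variables $e$. In these variables,
the bracket of $\OO(\g,\sigma)$ has the form (\ref{affine}), with $r<\dim\g$.
Proposition 2 contradicts the choice of $\g$.

If $\mathfrak a_0=0$, let $\mathfrak h$ be the $\sigma$-orthogonal complement
of $\mathfrak a$. Then $\g=\mathfrak h\oplus\mathfrak a$. For
$x,x'\in\mathfrak h$ and $a\in\mathfrak a$,
\[
\sigma([x,x'],a)=-\sigma([x',a],x)-\sigma([a,x],x')=0,
\]
so $\mathfrak h$ is a subalgebra. Lemma 6, with $\mathfrak m=\mathfrak a$,
again contradicts the choice of $\g$. This proves the claim.

By Whitehead's lemma, $\OO(\g,\sigma)$ is the completed local ring $\hat\OO$
of $\g^*$ at a point $e$. We identify $\g^*$ with $\g$ by the Killing form.
Let $e_s$ be the semisimple part of $e$, let $\mathfrak h$ be its centralizer,
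and let $\mathfrak m=[e_s,\g]$. Then $e\in\mathfrak h$, the space
$\mathfrak m$ is orthogonal to $\mathfrak h$, and $\mathrm{ad}\,e$ is
invertible on $\mathfrak m$. So Lemma 6 applies, and the choice of $\g$ forces
$\mathfrak m=0$. Thus, $e$ is nilpotent.

By Lemma 1, $S=(\hat\OO/Q)_k$ for a Poisson ideal $Q$, which is prime because
$S$ is a domain. Homogeneous invariant polynomials of positive degree on
$\g^*$ are Casimir functions vanishing at $e$. They generate an abelian ideal,
which is contained in $Q$ by Theorem 1. Therefore, $Q\cap\C[\g^*]$ is a prime
ideal, invariant under the adjoint group, whose zero set is contained in the
nilpotent cone. There are finitely many nilpotent orbits, so this zero set is
the closure of one of them, say $O$.

The ring $\C[\bar O]$ embeds in $\hat\OO/Q$, and its matrix of brackets has
rank $\dim O$. By Lemma 2, $\dim\hat\OO/Q\geq\dim O$. Hence, $Q$ is a minimal
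prime over the ideal of $\bar O$, and $X=\hat\OO/Q$ is a branch of $\bar O$ at
$e$. \qedd

\section{Isolated singularities}

In this section we combine Theorem 2 with the work of Kraft and Procesi. Let
$C$ be the closure of a nilpotent conjugacy class of $GL_N$, $O_N$ or $Sp_N$,
and let $C'$ be the union of the classes of codimension at least 4 in $C$. We
need two results.

\begin{description}
\item[6.1.] Every regular function on $C\setminus C'$ extends to $C$. For
$GL_N$, this follows from normality, \cite{KP1}. For the other groups, see
(\cite{KP3}, Theorem 9.2).

\item[6.2.] Along a class which is open in the boundary of $C$ and has
codimension greater than 2, the variety $C$ is smoothly equivalent to the
vertex of the closure of the minimal nilpotent orbit of a classical simple Lie
algebra, \cite{KP2}, \cite{KP3}.
\end{description}

The \emph{embedding codimension} of a local ring $S$ with maximal ideal
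$\mathfrak n$ is $\dim\mathfrak n/\mathfrak n^2-\dim S$. It is not changed by
smooth factors. For $\hat A$, it is the least number of homogeneous generators
of $A$, minus $\dim A$.

\begin{description}
\item[Theorem 3.] Assume that $\dim A\geq4$, and that the maximal ideal is the
only non-zero Poisson prime of $\hat A$. If a neighbourhood of $y$ has a
Poisson embedding in a manifold of Lie type, then one of the following holds.

(a) The embedding codimension of $\hat A$ is at most 248.

(b) Up to smooth factors, $\hat A$ is the germ at the vertex of the closure of
the minimal nilpotent orbit of a classical simple Lie algebra.
\end{description}

\pf Let $\g$, $O$, $e$ and $X$ be as in Theorem 2. By Lemma 1, $X$ has exactly
one non-zero Poisson prime $\mathfrak p$, and its height is $\dim A$.

Decompose $\g$ into simple factors. Then $O=\prod O_i$, and $X$ is a product
of branches $X^i$ of $\bar O_i$ at points $e_i$. If $e_i\in O_i$, then $X^i$
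is a symplectic factor, and we discard it. If $e_i\notin O_i$, then the
boundary of $O_i$ yields a non-zero Poisson prime of $X^i$. Different indices
yield different primes of $X$. Hence, exactly one factor remains, and we may
assume that $\g$ is simple. If $\g$ is exceptional, then $\dim\g\leq248$,
which gives (a).

Suppose that $\g$ is classical. Then $X$ is a branch at $e$ of a variety $C$
as above. By (\ref{split}) and Lemma 1, every non-empty formal Poisson
subspace of $\g^*$ at $e$ contains the germ of the orbit of $e$. This germ is
therefore the zero set of $\mathfrak p$. In particular, the class of $e$ has
codimension at least 4 in $C$, and so it is contained in $C'$.

The intersection of $X$ with any other branch of $C$ at $e$ is a proper
Poisson subspace of $X$. Hence, it is contained in $C'$. On the other hand,
6.1 means that the structure sheaf of $C$ has depth at least 2 along $C'$.
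This property passes to the completed local ring at $e$. By Hartshorne's
connectedness theorem, \cite{hartshorne}, the complement of $C'$ in the
spectrum of this ring is connected. It follows that $X$ is the only branch.

Now every class in $C$ whose closure contains $e$ defines a Poisson subspace
of $X$. So it is either the dense class or the class of $e$. Thus, the class
of $e$ is open in the boundary of $C$, and 6.2 gives (b). \qedd

\begin{description}
\item[Corollary.] Let $n\geq2$, and let $\Gamma\subseteq U(n)$ be a finite
group of order at least 3 acting freely on the unit sphere. Suppose that the
ring of $\Gamma$-invariant real polynomials on $\C^n$ needs more than $2n+248$
generators. Then no neighbourhood of the vertex of $\C^n/\Gamma$ has a Poisson
embedding in a manifold of Lie type.
\end{description}

\pf Here $\mathrm{Spec}\,A=\C^{2n}/\Gamma$, and $\Gamma$ acts freely outside
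the origin. The complement of the vertex is a symplectic manifold. So the only
non-zero Poisson prime of $A$ is the ideal of the vertex. By Lemma 4, Theorem
3 applies. Case (a) is excluded by assumption.

In case (b), Artin's approximation theorem, \cite{artin}, turns the formal
isomorphism into an isomorphism of analytic germs. We compare the local
fundamental groups of their regular parts. One of them is $\Gamma$. The other
is the fundamental group of a minimal nilpotent orbit, which has order at most
2, \cite{CM}. This is a contradiction. \qedd

\noindent\textbf{Example 3.} Let $\mathbb{Z}_k$ act on $\C^2$ by scalars. For
$k\geq3$, the invariants are minimally generated by the four products
$z_i\bar z_j$, the $k+1$ monomials of degree $k$ in $z$, and their conjugates.
There are $2k+6$ generators, so the Corollary applies for all $k\geq124$.

\bigskip

\noindent\textbf{Example 4.} In the $1:1:k$ resonance, the circle acts on
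$\C^3$ with weights $(1,1,k)$. Each reduced space at a regular level has a
point, represented on the third axis, near which it is isomorphic to the space
of Example 3. For $k\geq124$, no neighbourhood of this point embeds in a
manifold of Lie type. These reduced spaces are Poisson subspaces of the orbit
space $\C^3/S^1$, and the points in question accumulate at its vertex. Hence,
no neighbourhood of the vertex of $\C^3/S^1$ has such an embedding.

\begin{description}
\item[Remark] The number 248 is not meant to be sharp, but some exceptions are
necessary. The complexification of $\C^2/\mathbb{Z}_3$ occurs as a transverse
slice in a nilpotent orbit closure of type $E_6$, \cite{FJLS}.
\end{description}

\section{Arbitrary Poisson manifolds}

We end with a restriction on embeddings in Poisson manifolds of any kind. The
\emph{isotropy algebra} of a Poisson manifold at a point is the conormal space
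of the symplectic leaf, with the linearized bracket. Isotropy algebras at
points of one leaf are isomorphic. The argument below is in the spirit of
Horrocks' splitting criterion for vector bundles on a punctured spectrum,
\cite{horrocks}.

\begin{description}
\item[Theorem 4.] Let $n\geq2$, and let $\Gamma\subseteq U(n)$ be a
non-trivial finite group acting freely on the unit sphere. Suppose that a ball
about the vertex of $\C^n/\Gamma$ has a Poisson embedding in a Poisson
manifold $M$. Then the isotropy algebra of $M$ at the regular points of this
ball is not solvable.
\end{description}

\pf Let $\varphi$ be the induced Poisson map to $M$ from a small ball in
$\C^n$. Let $x_1,\dots,x_N$ be coordinates on $M$, and write
$\pi_{ij}=\{x_i,x_j\}$. The bundle $\varphi^*T^*M$ is a Lie algebroid, with
\[
\rho(dx_i)=X_{\varphi^*x_i},\qquad
[dx_i,dx_j]=\sum_l\varphi^*(\partial_l\pi_{ij})\,dx_l .
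\]
Outside the origin, $\rho$ is onto, and its kernel is the isotropy algebra of
$M$. Invariant functions have no linear terms, so $\rho$ vanishes at the
origin. Suppose that the isotropy algebra is solvable.

Passing to complex Taylor series, we obtain a free module $\mathcal A$ over
$\OO=\C[[v_1,\dots,v_{2n}]]$, with a bracket and an anchor
$\rho:\mathcal A\rightarrow\mathcal T$. Here $\mathcal T$ is the free module
of derivations of $\OO$. Let $U$ be the complement of the closed point in
$\mathrm{Spec}\,\OO$. Since $2n\geq3$, we have $H^0(U,\OO)=\OO$ and
$H^1(U,\OO)=0$. The image of $\rho$ contains the Hamiltonian vector fields of
all invariant polynomials. Since $\Gamma$ acts freely on
$\C^{2n}\setminus\{0\}$, we get an exact sequence of vector bundles on $U$,
\[
0\rightarrow\mathcal K\rightarrow\mathcal A\rightarrow\mathcal T\rightarrow0 .
\]

The bracket on $\mathcal K$ is $\OO$-bilinear. At the generic point,
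$\mathcal K$ is spanned by the relations among $2n+1$ columns of $\rho$ given
by Cramer's rule. These are Taylor series of smooth sections of the kernel of
the anchor. Hence, the multilinear identity expressing solvability holds in
$\mathcal K$. It follows that $\mathcal K'=[\mathcal K,\mathcal K]$ is
nilpotent.

We observe that a coherent sheaf $\mathcal E$ on $U$ with a connection, flat
or not, is a trivial bundle. Indeed, its Fitting ideals are stable under all
partial derivatives. The only such ideals of $\OO$ are $0$ and $\OO$, so
$\mathcal E$ is locally free. Then $H^0(U,\mathcal E)$ is a finitely generated
$\OO$-module with a connection, and it is free for the same reason.

The bracket defines an action of $\mathcal A$ on $\mathcal K$, which is
$\OO$-linear in $\mathcal A$. On $\mathcal K/\mathcal K'$ it factors through
$\mathcal T$, so $\mathcal K/\mathcal K'$ is a trivial bundle. Since
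$H^1(U,\OO)=0$, the surjection $\mathcal A/\mathcal K'\rightarrow\mathcal T$
has an $\OO$-linear section. The successive quotients of the lower central
series of $\mathcal K'$ carry actions of $\mathcal A/\mathcal K'$. By means of
this section, they acquire connections, and so they are trivial bundles as
well.

Thus, $\mathcal K$ is an iterated extension of trivial bundles, and
$H^1(U,\mathcal K)=0$. Taking sections over $U$, we find that
$\rho:\mathcal A\rightarrow\mathcal T$ is a surjective map of $\OO$-modules.
This is impossible, because $\rho$ vanishes at the origin. \qedd

In particular, the regular part of such a quotient is never contained in a
regular leaf of the ambient manifold, whatever its dimension. We do not know
if the conclusion of the Main Theorem holds for all Poisson manifolds. If it
does, the spaces in Examples 3 and 4 have no local Poisson embedding at all.

\begin{thebibliography}{99}

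\bibitem{artin} M. Artin, On the solutions of analytic equations,
\textit{Invent. Math.} \textbf{5} (1968), 277--291.

\bibitem{BL} L. Bates and E. Lerman, Proper group actions and symplectic
stratified spaces, \textit{Pacific J. Math.} \textbf{181} (1997), 201--229.

\bibitem{beauville} A. Beauville, Symplectic singularities, \textit{Invent.
Math.} \textbf{139} (2000), 541--549.

\bibitem{CM} D. Collingwood and W. McGovern, \textit{Nilpotent Orbits in
Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.

\bibitem{davis} B. L. Davis, Embedding dimensions of Poisson spaces,
\textit{Int. Math. Res. Not.} (2002), 1805--1839.

\bibitem{dixmier} J. Dixmier, \textit{Enveloping Algebras}, North-Holland,
1977.

\bibitem{egilsson} A. S. Egilsson, On embedding the $1:1:2$ resonance space in
a Poisson manifold, \textit{Electron. Res. Announc. Amer. Math. Soc.}
\textbf{1} (1995), 48--56.

\bibitem{FJLS} B. Fu, D. Juteau, P. Levy and E. Sommers, Generic singularities
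of nilpotent orbit closures, \textit{Adv. Math.} \textbf{305} (2017), 1--77.

\bibitem{hartshorne} R. Hartshorne, Complete intersections and connectedness,
\textit{Amer. J. Math.} \textbf{84} (1962), 497--508.

\bibitem{HSS} H.-C. Herbig, G. W. Schwarz and C. Seaton, Symplectic quotients
have symplectic singularities, \textit{Compos. Math.} \textbf{156} (2020),
613--646.

\bibitem{horrocks} G. Horrocks, Vector bundles on the punctured spectrum of a
local ring, \textit{Proc. London Math. Soc.} \textbf{14} (1964), 689--713.

\bibitem{kaledin} D. Kaledin, Normalization of a Poisson algebra is Poisson,
\textit{Proc. Steklov Inst. Math.} \textbf{264} (2009), 70--73.

\bibitem{KP1} H. Kraft and C. Procesi, Closures of conjugacy classes of
matrices are normal, \textit{Invent. Math.} \textbf{53} (1979), 227--247.

\bibitem{KP2} H. Kraft and C. Procesi, Minimal singularities in $GL_n$,
\textit{Invent. Math.} \textbf{62} (1981), 503--515.

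\bibitem{KP3} H. Kraft and C. Procesi, On the geometry of conjugacy classes in
classical groups, \textit{Comment. Math. Helv.} \textbf{57} (1982), 539--602.

\bibitem{LMS} E. Lerman, R. Montgomery and R. Sjamaar, Examples of singular
reduction, in \textit{Symplectic Geometry}, London Math. Soc. Lecture Note
Ser. 192, 1993, 127--155.

\bibitem{mcmillan} A. F. McMillan, \textit{On Embedding Singular Poisson
Spaces}, Ph.D. thesis, University of California, Berkeley, 2011,
arXiv:1108.2207.

\bibitem{namikawa} Y. Namikawa, A characterization of nilpotent orbit closures
among symplectic singularities, \textit{Math. Ann.} \textbf{370} (2018),
811--818.

\bibitem{polishchuk} A. Polishchuk, Algebraic geometry of Poisson brackets,
\textit{J. Math. Sci.} \textbf{84} (1997), 1413--1444.

\bibitem{schwarz} G. W. Schwarz, Smooth functions invariant under the action
of a compact Lie group, \textit{Topology} \textbf{14} (1975), 63--68.

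\bibitem{SL} R. Sjamaar and E. Lerman, Stratified symplectic spaces and
reduction, \textit{Ann. of Math.} \textbf{134} (1991), 375--422.

\bibitem{sniatycki} J. \'Sniatycki, Orbits of families of vector fields on
subcartesian spaces, \textit{Ann. Inst. Fourier} \textbf{53} (2003),
2257--2296.

\bibitem{weinstein} A. Weinstein, The local structure of Poisson manifolds,
\textit{J. Differential Geom.} \textbf{18} (1983), 523--557.

\end{thebibliography}

\end{document}
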